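# The limit shape of branching Brownian motion in a self-generated resource environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a population spreads when it feeds only on its own dead. In the model of Głuchowski and Menz, Brownian particles with diffusivity $\sigma^2$ die at rate $\delta$, and a corpse consumed through a kernel $K$ supports $\theta$ births on average. Survival is possible exactly when $\theta>1$. For Lipschitz kernels of finite range, we show that a surviving population grows at rate exactly $(\theta-1)\delta$. When $\sigma$ exceeds a constant depending on the other parameters, we prove a shape theorem with an explicit limit shape, identify the exponential growth rate along every ray inside it, and prove a central limit theorem. All three results are governed by
$$\tfrac{\sigma^2}{2}|\lambda|^2-\delta+\theta\delta/\hat k(\lambda),$$
where $\hat k$ is the Laplace transform of the normalized kernel. Unlike the survival threshold, the invasion speed depends on the kernel. It is strictly smaller than the speed of branching Brownian motion with the same growth rate.

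## 1 Introduction

The long-time behavior of supercritical branching Brownian motion is known in detail. The population grows exponentially, its bulk is Gaussian, and it fills a ball whose radius grows at an explicit speed; see [1, 2, 5, 11] for these results and their discrete analogues. The proofs use the independence of particles. For interacting particles, one usually obtains a limit shape from monotonicity and subadditivity, and the speed is rarely explicit. When monotonicity also fails, even the existence of a speed is difficult to prove.

We consider the non-monotone model introduced by Głuchowski and Menz [9]. Particles reproduce by consuming nearby resource, and new resource comes only from dead particles. If $\theta$ is the mean number of births supported by one corpse, then the survival threshold is $\theta=1$, whatever the diffusivity and the kernel [9]. That paper leaves the quantitative behavior of a surviving population open. We ask how fast it grows, how fast it invades, and where its particles are.

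Our main result, Theorem 3.1, answers the last two questions exactly when diffusion is fast enough. Theorem 3.2 answers the first for every diffusivity. The speed cannot be found by linearizing at the empty state, because a particle in new territory has nothing to eat. It is selected at high density instead. There each corpse is shared among nearby particles, and most of it goes to the more crowded side. Recycling therefore moves mass toward the bulk. This slows the invasion and lowers the covariance in the central limit theorem from $\sigma^2\mathrm{Id}$ to $\sigma^2\mathrm{Id}-\theta\delta\Sigma$, where $\Sigma$ is the covariance of the normalized kernel.

The closest results concern other non-monotone models. Maillard and Penington [12] show that, for weak nonlocal competition, the rescaled population is close to the limit shape without competition. Birkner, Callegaro and Černý [4] prove that a speed exists for a class of one-dimensional discrete-time systems that can be coupled with oriented percolation; they do not identify it. We obtain the exact shape in every dimension at fixed parameters, with no large-population limit.

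The proof compares the process with a nonlocal equation in which corpses are consumed instantly. As for the nonlocal Fisher–KPP equation [10], no comparison principle is available. We use exponentially weighted $L^q$ norms instead. Such weights go back to Davies [6], and exponents just above one are familiar from Biggins [3]. The main difficulty is the edge of the population, where the approximation fails. A small excess of growth there can change the speed of a front [13]. We bound the errors at the edge by a Hardy inequality and show that the resource left unconsumed outweighs them.

Some lower bound on the diffusivity is needed in Theorem 3.1, since $\sigma^2\mathrm{Id}-\theta\delta\Sigma$ is not a covariance matrix for small $\sigma$. We do not find the optimal bound, and the shape for slow diffusion remains open. We also do not treat the variants with starvation or crowding proposed in [9].

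## 2 The model

The state is a pair $(\eta,\mu)$ of finite measures on $\mathbb R^d$, $d\ge1$. The counting measure $\eta$ describes the particles and $\mu$ describes the resource. We use the units of [9], in which the diffusivity, the death rate and the mass of a corpse equal one. There are four mechanisms.

**Diffusion.** Particles follow independent standard Brownian motions, and the resource stays in place.

**Births.** A particle at $x$ produces a child at $x$ at rate $\theta\,K*\mu(x)$.

**Resource consumption.** Resource at $y$ decays at rate $K*\eta(y)$.

**Deaths.** Each particle dies at rate one and adds a unit atom to $\mu$ at its position.

We take
$$K(x)=K_1(x/R),$$
where $K_1\ge0$ is symmetric, Lipschitz, supported in the closed unit ball, and $K_1(0)>0$. Thus $K\ge k_0$ on $B_r(0)$, where $k_0$ and $r/R$ depend only on $K_1$. The parameter $R$ is the interaction range divided by $\sigma/\sqrt\delta$. Increasing $\sigma$ in the original units decreases $R$ and leaves $\theta$ and $K_1$ unchanged. The initial state is deterministic, and $\mu_0$ has compact support.

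We use the usual construction by thinning; see [8, 9]. Each particle carries an independent Brownian path, an exponential lifetime and a unit Poisson process on $(0,\infty)^2$. A point $(t,h)$ produces a child if $h$ is below the particle's birth rate at time $t$. Each point is marked with the same data for the potential child. We write $(\mathcal F_t)$ for the filtration and $\langle\nu,g\rangle=\int g\,d\nu$.

## 3 Main results

Throughout, $\theta>1$ and $\alpha=\theta-1$. The process *survives* if $\eta_t\ne0$ for all $t$. By [9], this has positive probability if there are initially two particles, or one particle and some resource. Set
$$k=\frac K{\int K},\qquad \hat k(\lambda)=\int e^{\lambda\cdot x}k(x)\,dx,\qquad \Sigma=\int xx^{\mathsf T}k(x)\,dx .$$

Suppose the particles have a large density $u$. Corpses appear at rate $u$ and are consumed quickly, so the resource density should be close to $u/K*u$. This suggests the equation
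$$\partial_tu=\tfrac12\Delta u-u+\theta\,u\,K*\Big(\frac{u}{K*u}\Big).\tag{3.1}$$
It has the solutions $e^{H(\lambda)t-\lambda\cdot x}$, where
$$H(\lambda)=\frac{|\lambda|^2}2-1+\frac{\theta}{\hat k(\lambda)}.$$
Define
$$G(\xi)=\inf_{\lambda\in\mathbb R^d}\big(H(\lambda)-\lambda\cdot\xi\big),\qquad \mathcal S=\{\xi:G(\xi)\ge0\}.$$

**Theorem 3.1.** *There is $R_0>0$, depending only on $d$, $\theta$ and $K_1$, such that the following holds for $R\le R_0$ and every initial state.*

1. *Almost surely on survival, $t^{-1}\operatorname{supp}\eta_t\to\mathcal S$ in the Hausdorff distance.*
2. *For each $\xi$ in the interior of $\mathcal S$, almost surely on survival,*
$$\frac1t\log\eta_t\big(B_1(t\xi)\big)\to G(\xi).$$
3. *Almost surely on survival, the empirical distribution of the particle positions divided by $\sqrt t$ converges weakly to the centered Gaussian law with covariance $\mathrm{Id}-\theta\Sigma$.*

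For radial $K$, the set $\mathcal S$ is a ball, and its radius is the invasion speed
$$c_*=\min_{s>0}\frac1s\Big(\frac{s^2}2-1+\frac\theta{\hat k(se_1)}\Big)<\sqrt{2(\theta-1)} .$$
The strict inequality holds because $\hat k(\lambda)>1$ for $\lambda\ne0$. The limits in the theorem depend on $K$ only through $k$, so they do not depend on the rate of consumption.

**Theorem 3.2.** *For every $R>0$, the limit $W=\lim_{t\to\infty} e^{-\alpha t}\eta_t(\mathbb R^d)$ exists and is finite almost surely. Up to a null set, $\{W>0\}$ is the event of survival.*

We record the properties of $\mathcal S$ used below. The gradient of $\log\hat k$ is bounded by $R$, and its Hessian lies between $0$ and $R^2\mathrm{Id}$. Hence, if $\theta R^2\le1/2$,
$$\tfrac12\mathrm{Id}\le\nabla^2H\le\tfrac32\mathrm{Id},\qquad H\ge H(0)=\alpha .$$
Then $\nabla H$ is a homeomorphism of $\mathbb R^d$, and
$$G(\nabla H(\lambda))=H(\lambda)-\lambda\cdot\nabla H(\lambda)=\alpha-\int_0^1s\,\lambda\cdot\nabla^2H(s\lambda)\lambda\,ds .$$
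This is strictly decreasing along rays. So $\mathcal U=\{\lambda:G(\nabla H(\lambda))>0\}$ is open and star-shaped, and its boundary lies in $\{\sqrt\alpha\le|\lambda|\le2\sqrt\alpha\}$. The map $\nabla H$ sends $\mathcal U$ onto the interior of the compact convex set $\mathcal S$. At the boundary point $\xi=\nabla H(\lambda)$, $\lambda\in\partial\mathcal U$, we have $\lambda\cdot\xi=H(\lambda)$. Therefore
$$\mathcal S=\{\xi:\lambda\cdot\xi\le H(\lambda)\text{ whenever }\sqrt\alpha\le|\lambda|\le3\sqrt\alpha\}.\tag{3.2}$$
Finally, $\lambda\cdot\xi\le H(\lambda)-G(\xi)$, with equality only for $\xi=\nabla H(\lambda)$. This gives
$$h_{\mathcal S}(\lambda):=\max_{\xi\in\mathcal S}\lambda\cdot\xi<H(\lambda)\qquad\text{for }\lambda\in\mathcal U.\tag{3.3}$$

## 4 Exponential growth

The proof of Theorem 3.2 rests on one observation. In a small region, resource is produced and consumed at rates proportional to the same number of particles. It therefore stays small even when the population is exponentially large.

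Constants $c,C$ depend on $d$, $\theta$ and $K_1$. They are uniform in $R\le1$; in this section they may also depend on $R$ if $R>1$. We write $P_t$ for the heat semigroup and $p_t$ for its kernel. A *cell* is a cube in a fixed partition of $\mathbb R^d$ into cubes of diameter $r$.

A *weight* is a positive $C^2$ function with $|\nabla\omega|+|\nabla^2\omega|\le L\omega$. For all weights we use, $L$ is bounded in terms of $d$ and $\theta$. A weight satisfies $\omega(x)\le e^{L|x-y|}\omega(y)$, and $P_t\omega\asymp\omega$ for $t\le2$. Our main weight is the probability density
$$J(x)=c\,\langle x\rangle^{-d-1}e^{-A\langle x\rangle},\qquad \langle x\rangle=\sqrt{1+|x|^2},\qquad A=10(d+1+3\sqrt\alpha).$$
It satisfies $|\nabla\log J|\le1.1A$ and $J*J\le CJ$. Write $J_z=J(z-\cdot)$ and
$$V_t=\eta_t+\theta\mu_t,\qquad M=J*V_0,\qquad m=J*\mu_0 .$$
By Jensen's inequality, for $0\le p\le1$,
$$J*m\le Cm,\qquad J*M^p\le CM^p,\qquad J*(1+M)^p\le C(1+M)^p.\tag{4.1}$$

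Let $\Pi_t(dx,dy)=K(x-y)\eta_t(dx)\mu_t(dy)$, the rate at which particles at $x$ consume resource at $y$. Put $Dg(x,y)=g(x)-g(y)$. The dynamics give
$$d\langle V_t,g_t\rangle=\Big[\langle V_t,\partial_tg_t\rangle+\langle\eta_t,(\tfrac12\Delta+\alpha)g_t\rangle+\theta\langle\Pi_t,Dg_t\rangle\Big]dt+d\mathcal M_t(g),\tag{4.2}$$
where $\mathcal M(g)$ is a local martingale.

### 4.1 Moments and resource

**Lemma 4.1.** *Let $\omega$ be a weight, and set*
$$Y_0=\langle V_0,\omega\rangle,\qquad Y=\sup_{t\le1}\langle V_t,\omega\rangle+\int_0^1\langle\Pi_t,\omega(y)\rangle\,dt,\qquad \mathsf s^2=\min\{Y_0^2,\langle V_0,\omega^2\rangle\}.$$

*(a) We have $Y\le C(Y_0+\Xi)$, where $\Xi\ge0$ and $\mathbb E\Xi^2\le C\mathsf s^2$.*

*(b) If $|g_t|+|\nabla g_t|\le\omega$, then $\mathbb E\sup_{t\le1}\mathcal M_t(g)^2\le C\mathsf s^2$. The same holds for the martingale part of $\langle\eta_t,g_t\rangle$.*

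*(c) If $0\le X\le CY$, then $\mathbb E X^2\le C\,\mathbb E[XY]\le CY_0\,\mathbb EX+C\mathsf s^2$.*

For $\omega=J_z$ we write $Y(z)$ for $Y$. In this case $Y_0=M(z)$ and $\mathsf s^2\le CM(z)^2/(1+M(z))$.

*Proof.* Let $\tilde Y_t=\langle\eta_t+\theta'\mu_t,\omega\rangle$ with $\theta'=\theta e^{LR}+1$. Its drift is at most
$$C\tilde Y_t-\langle\Pi_t,\omega(y)\rangle.\tag{4.3}$$
The predictable quadratic variations of its martingale part and of the martingales in (b) grow at rate at most
$$C\langle\eta_t,\omega^2\rangle+C\langle\Pi_t,\omega(y)^2\rangle .$$
By (4.3) for the weight $\omega^2$, the expected integral of this rate over $[0,1]$ is at most $C\langle V_0,\omega^2\rangle$. The rate is also at most $C\tilde Y_t^2$, because $\eta_t$ is a counting measure and $K$ is bounded with finite range. Itô's formula and localization then give $\mathbb E\tilde Y_t^2\le CY_0^2$. Doob's inequality proves (b). Part (a) follows from (4.3) and Gronwall's lemma, with $\Xi$ the supremum of the absolute value of the martingale part of $\tilde Y$.

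For (c), write $\mathbb E[XY]\le CY_0\,\mathbb EX+C\,\mathbb E[X\Xi]$. Then use $X\Xi\le\varepsilon X^2+\varepsilon^{-1}\Xi^2$ and $X^2\le CXY$ with $\varepsilon$ small. ∎

Write $\mu_t=\mu_t^{\rm old}+\mu_t^{\rm new}$, where $\mu_t^{\rm old}$ is what remains of $\mu_0$. Split $\Pi_t$ in the same way.

**Lemma 4.2.** *For each cell $Q$, the process $\exp(\mu^{\rm new}_t(Q))$ has drift at most $C\eta_t(Q)$. If $R\le1$ and $t\le1$, then*
$$\big(\mathbb E\,\mu_t^{\rm new}(B_1(z))^2\big)^{1/2}+\mathbb E\,J*\mu_t^{\rm new}(z)\le CR^{-d}\log(2+M(z)).$$

*Proof.* The process $X_t=\mu_t^{\rm new}(Q)$ jumps by one at rate $\eta_t(Q)$ and decreases at rate at least $k_0\eta_t(Q)X_t$. So $e^{X_t}$ has drift at most
$$\eta_t(Q)\,e^{X_t}(e-1-k_0X_t)\le C\eta_t(Q).$$
For $Q$ meeting $B_1(z)$, Lemma 4.1 gives $\mathbb Ee^{X_t}\le1+CM(z)$. By Jensen's inequality, $\mathbb EX_t^2\le C\log^2(2+M(z))$. Now sum over cells, using $\log(2+M(z'))\le\log(2+M(z))+C|z-z'|$. ∎

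### 4.2 Proof of Theorem 3.2

We first show that, almost surely, for all large $t$,
$$\operatorname{supp}V_s\subseteq B_{Ct}(0)\ \text{ for }s\le t,\qquad \sup_z\mu_t(B_1(z))\le Ct.\tag{4.4}$$
By (4.3), $e^{-Ct}\tilde Y_t$ is a nonnegative supermartingale, hence bounded. Taking $\omega=e^{\pm x_i}$ gives the first claim. By (4.2), $\mathbb E\eta_t(\mathbb R^d)\le Ce^{\alpha t}$. Lemma 4.2 and the maximal inequality then show that $\sum_Q(\exp\mu_t^{\rm new}(Q)-1)$ exceeds $e^{(\alpha+1)n}$ before time $n$ with probability at most $Ce^{-n}$. The Borel–Cantelli lemma gives the second claim. Similarly, by Lemma 4.1, for each fixed weight $\omega$, almost surely for all large $n$,
$$\sup_{n\le t\le n+1}\langle V_t,\omega\rangle\le n^2\langle V_n,\omega\rangle.\tag{4.5}$$

Next we show that, almost surely on survival,
$$\limsup_{t\to\infty} t^{-1}\log\eta_t(\mathbb R^d)>0.\tag{4.6}$$
We use the doubling result [9, Proposition 5.2]. It gives $T,\gamma>0$ and $n_0$ with the following property. If an $r$-ball contains at least $n\ge n_0$ particles at a finite stopping time, then with conditional probability at least $1-e^{-\gamma n}$ some $r$-ball contains at least $2n$ particles a time $T$ later. Increase $n_0$ so that all successive doublings succeed with probability at least $1/2$.

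Just after a birth, two particles occupy the same point $x$. Measure time from this birth and consider the following event.

- The first particle dies before time $1$ without leaving $B_{r/4}(x)$.
- The second stays alive in $B_{r/4}(x)$ until time $2$.
- The Poisson process of the second has $n_0$ points in $(1,2)\times(0,\theta k_0e^{-C_1n_0})$ whose marks keep the potential children alive in $B_{r/2}(x)$ until time $2$.

Its conditional probability is a positive constant. On this event, some closed $r/2$-ball contains $n_0$ particles by time $2$, provided $C_1$ is large. Otherwise $K*\eta\le Cn_0$ throughout, so the corpse keeps mass at least $e^{-C_1n_0}$ and all $n_0$ points produce children, a contradiction. Thus (4.6) has conditional probability bounded below at every birth time. Survival requires infinitely many births, so Lévy's zero–one law proves (4.6).

Let $T_t=V_t(\mathbb R^d)$. By (4.2), $e^{-\alpha t}T_t$ is a nonnegative supermartingale. Call its limit $W$. By (4.4), $\mu_t(\mathbb R^d)\le Ct^{d+1}$ for large $t$, so $W$ is the limit in the theorem. Moreover,
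$$We^{\alpha n}=T_n-\alpha\theta\int_n^\infty e^{-\alpha(t-n)}\mu_t(\mathbb R^d)\,dt+\int_n^\infty e^{-\alpha(t-n)}d\mathcal M_t(1).$$
By Lemma 4.1(b), the last integral has conditional variance at most $CT_n$ given $\mathcal F_n$. Hence, almost surely for large $n$,
$$|We^{\alpha n}-T_n|\le Cn^{d+1}+n\sqrt{T_n}.$$
On $\{W=0\}$, this and (4.5) show that $T_t$ grows at most polynomially. By (4.6), the process then does not survive. Extinction clearly implies $W=0$. ∎

## 5 The high-density equation

From now on $R\le1$ and $\theta R^2\le1/2$. We show that the nonlinear term in (3.1), measured relative to an exponential solution, has an effect that is quadratic in the gradient. For small $R$ it is dominated by diffusion.

For a finite nonnegative measure $u$, set
$$\Pi[u](dx,dy)=\frac{K(x-y)}{K*u(y)}\,u(dx)\,u(dy).$$
Its second marginal is $u$. Its first marginal is $\mathsf N[u]=u\,K*(u/K*u)$.

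**Lemma 5.1.** *For every weight $\omega$,*
$$\mathsf N[u]\le Cu,\qquad \big\langle|\Pi[u]-\Pi[u']|,\omega(y)\big\rangle\le C\langle|u-u'|,\omega\rangle.\tag{5.1}$$
*Equation (3.1) has a unique nonnegative mild solution $S_tV$ from each finite nonnegative measure $V$. For $t\le2$,*
$$e^{-t}P_tV\le S_tV\le e^{Ct}P_tV,\qquad \langle|S_tV-S_tV'|,\omega\rangle\le C\langle|V-V'|,\omega\rangle.\tag{5.2}$$

*Proof.* On a cell $Q$ we have $K*u\ge k_0u(Q)$, so
$$\int_Q\frac{u(dy)}{K*u(y)}\le\frac1{k_0}.\tag{5.3}$$
Boundedly many cells meet an $R$-ball, which gives $\mathsf N[u]\le Cu$.

Write $\Pi[u]=u(dy)\pi_y^u(dx)$, with $\pi^u_y=0$ if $K*u(y)=0$. The total variation of $\pi_y^u-\pi_y^{u'}$ is at most $2K*|u-u'|(y)/K*u(y)$. Integrate this against $\omega\,du$ and use the first bound to obtain the second. Picard iteration in total variation and Gronwall's lemma give the remaining claims. ∎

A solution $u_t=S_tV$ satisfies
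$$\tfrac{d}{dt}\langle u_t,g\rangle=\langle u_t,(\tfrac12\Delta+\alpha)g\rangle+\theta\langle\Pi[u_t],Dg\rangle.\tag{5.4}$$
Let $V\ne0$ have compact support. For $|\lambda|\le3\sqrt\alpha$ and $1\le t\le2$, put
$$\phi(x)=e^{\lambda\cdot x},\qquad v=e^{-H(\lambda)t}\phi\,u_t,\qquad w=e^{-H(\lambda)t}\phi\,(J*u_t),$$
$$I_q=\int v^{q-2}|\nabla v|^2,\qquad \mathcal D=\int w^{q-2}|\nabla w|^2,\qquad q_-=1-\frac1{4d}.$$

**Lemma 5.2.** *For almost every $t\in[1,2]$,*
$$\Big|\frac d{dt}\int v^q+\frac{q(q-1)}2I_q\Big|\le CR^2I_q\qquad(q_-\le q\le\tfrac32),\tag{5.5}$$
$$\Big|\frac d{dt}\int v\Big|\le C|\lambda|I_1,\tag{5.6}$$
$$\frac d{dt}\int w^q\le-\frac{q(q-1)}2\mathcal D+CRI_q\qquad(1<q\le\tfrac32).\tag{5.7}$$

No term proportional to $\int v^q$ appears on the right. This is what makes the exponent $H(\lambda)$ exact.

*Proof.* Let $\tilde k=\phi k/\hat k(\lambda)$. This is a probability density with $\tilde k\asymp k$ and $|k-\tilde k|\le C|\lambda|Rk$. Substituting in (3.1) gives
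$$\partial_tv=\tfrac12\Delta v-\lambda\cdot\nabla v+\frac\theta{\hat k(\lambda)}\,v\Big(k*\frac v{\tilde k*v}-1\Big).$$
This is a heat equation with constant drift and bounded potential. By (5.2), $v$ is positive and has Gaussian decay. Interior regularity and spatial cutoffs therefore justify the integrations by parts below. The nonlinear term, tested against $f$, is $\theta/\hat k(\lambda)$ times
$$\mathcal N(f)=\int\frac v{\tilde k*v}\,k*(fv)-\int fv .$$

*Proof of (5.5).* We must show $|\mathcal N(v^{q-1})|\le CR^2I_q$. Put $y=v^q$. Since $k$ and $\tilde k$ have integral one, $\mathcal N(v^{q-1})=\int\Theta$, where
$$\Theta=\Big(\frac v{\tilde k*v}-1\Big)k*y-\frac1q(y-\tilde k*y).$$
Let $Q$ be a cube of side $R$ and $Q^+$ the concentric cube of side $3R$. By homogeneity, assume that $\sqrt y$ has average one on $Q^+$. Let $\delta^2$ be the average of $R^2|\nabla\sqrt y|^2$ on $Q^+$. It suffices to bound the average of $|\Theta|$ on $Q$ by $C\delta^2$ and then sum over cubes.

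By Poincaré's inequality, the average of $y$ on $Q^+$ is at most $1+C\delta^2$. As in (5.3), the average of $v/\tilde k*v$ on $Q$ is at most $C$. So the average of $|\Theta|$ is at most $C(1+\delta^2)$. This suffices unless $\delta$ is smaller than a fixed constant.

For small $\delta$, write $v-1=(y-1)/q+\mathsf r$. Then $|\mathsf r|\le C(\sqrt y-1)^2$, with an additional term $C|\sqrt y-1|^{2/q}$ when $q<1$. Since $q\ge q_-$, the Sobolev–Poincaré inequality shows that $|\mathsf r|$ has average $O(\delta^2)$ on $Q^+$. Also $|y-1|$ and $|v-1|$ have average $O(\delta)$. Thus $k*y$ and $\tilde k*v$ equal $1+O(\delta)$ on $Q$, and
$$\Theta=\mathsf r-\tilde k*\mathsf r+O(\delta)\,|v-\tilde k*v| .$$
The average of its absolute value is $O(\delta^2)$.

*Proof of (5.6).* We have
$$\mathcal N(1)=\int\Big(\frac v{\tilde k*v}-1\Big)(k-\tilde k)*v .$$
Use the same two cases with $q=1$. On $Q$, the second factor is $O(|\lambda|R(1+\delta^2))$ in general, and $O(|\lambda|R\delta)$ for small $\delta$. The absolute value of the first factor has average $O(1)$ and $O(\delta)$, respectively. Hence $|\mathcal N(1)|\le C|\lambda|R^3I_1$.

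*Proof of (5.7).* Put $a=q-1$. Multiplying $w$ by a constant of order one, we may assume $w=j*v$, where $j=\phi J/\int\phi J$. Write $\check j(x)=j(-x)$. We have
$$v\le Cw,\qquad j*w\le Cw,\qquad \check j*w^a\le Cw^a .$$
These follow from (5.2), from $J*J\le CJ$, and from $|\nabla\log w^a|\le0.6A$ with $\check j\le Ce^{-0.9A|x|}$, respectively. Cauchy–Schwarz and Jensen's inequality give $\mathcal D\le I_q$.

We must show $|\mathcal N(f)|\le CRI_q$ for $f=\check j*w^a$. With $\Gamma=k*(fv)-f\,\tilde k*v$,
$$\mathcal N(f)=\int\Big(\frac v{\tilde k*v}-1\Big)\Gamma+\int w^a(w-\tilde k*w).\tag{5.8}$$
Expand $w(x-z)^q-w(x)^q$ to first order in $w(x-z)-w(x)$ and integrate against $\tilde k(z)\,dz\,dx$. The left side integrates to zero, and $w$ is a weight. So the last integral in (5.8) is $O(R^2\mathcal D)$.

For the first integral, set
$$\varsigma(y)=|v(y)-w(y)|+\int\tilde k(y-x)|v(x)-w(y)|\,dx,\qquad F=\check j*(w^{a-1}|\nabla w|).$$
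Then $|v-\tilde k*v|\le\varsigma$, and $|\nabla f|\le CF(y)$ on $B_R(y)$. Since $k-\tilde k$ has integral zero,
$$\frac{|(k-\tilde k)*v|}{\tilde k*v}\le CR\min\Big\{1,\frac\varsigma{\tilde k*v}\Big\}\le CR\,\frac\varsigma w .$$
The last step uses that $\tilde k*v\ge w/2$ when $\varsigma\le w/2$. It follows that $|\Gamma|\le CR\,(F+w^{a-1}\varsigma)\,\tilde k*v$. The first integral in (5.8) is therefore bounded by
$$CR\int\big(w^{a-1}\varsigma^2+w^{1-a}F^2\big).$$
By Cauchy–Schwarz, $F^2\le Cw^a\,\check j*(w^{a-2}|\nabla w|^2)$, so $\int w^{1-a}F^2\le C\mathcal D$. Finally,
$$|v(x)-v(y)|\le C\,|v(x)^{q/2}-v(y)^{q/2}|\,(v(x)+v(y))^{1-q/2}.$$
Cauchy–Schwarz, Jensen's inequality and $v\le Cw$ then give
$$w(y)^{a-1}\varsigma(y)^2\le C\int(j+\tilde k)(y-x)\,|v(x)^{q/2}-v(y)^{q/2}|^2\,dx .$$
The integral of the right side over $y$ is at most $CI_q$. ∎

## 6 Approximation at high density

We now compare one unit of time of the process with (3.1). The error must be a smaller power of the local population, with polynomial dependence on $1/R$. Let $u_t=S_tV_0$, and set
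$$\mathsf d_t(z)=\langle|S_tV_1-u_{1+t}|,J_z\rangle,\qquad \mathsf d(z)=\mathsf d_1(z)+\int_0^1\mathsf d_t(z)\,dt .$$

**Proposition 6.1.** *There are $b\in(0,1/2)$ and $C_*\ge d$ such that, with*
$$\Lambda_0=\min\{M,R^{-C_*}M^{1-b}\},\qquad\Lambda=m+\Lambda_0,$$
*the following holds for every initial state and every $z$.*

*(a) If $g_s(x,y)$ is deterministic and $|g|+R|\nabla_{s,x,y}g|\le J_z(y)$ for $|x-y|\le R$, then*
$$\mathbb E\Big|\int_0^1\langle\Pi_s-\Pi[u_s],g_s\rangle\,ds\Big|\le C\Lambda(z).$$

*(b) We have $\mathbb E\,\mathsf d(z)\le C\Lambda(z)$.*

The initial resource $m$ enters with a constant independent of $R$. This will be needed at the edge.

*Proof.* Both random variables are at most $CY(z)$, so their means are at most $CM(z)$. It suffices to prove the bound $Cm+CR^{-C}M^{1-b}$ at points with $M=M(z)\ge1$. The exponents $b_i$ below are small positive constants.

*Step 1: fluctuations.* Let $\mathsf N_s$ be the first marginal of $\Pi_s$, and define
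$$\tilde u_t=e^{-t}P_t\eta_0+\theta\int_0^te^{-(t-s)}P_{t-s}\mathsf N_s\,ds .$$
Then $\langle\tilde u_t,J_z\rangle\le CY(z)$. The difference $\langle\eta_t-\tilde u_t,g\rangle$ is the martingale part of $\langle\eta_s,e^{-(t-s)}P_{t-s}g\rangle$ at $s=t$. Apply Lemma 4.1(b) with $g=p_h(x-\cdot)$, and integrate in $x$ using (4.1). For $0<h\le1$ this gives
$$\mathbb E\langle|P_h(\eta_t-\tilde u_t)|,J_z\rangle\le Ch^{-C}M^{1/2}.\tag{6.1}$$

Let $\|\nu\|_*$ be the supremum of $|\langle\nu,g\rangle|$ over functions supported in $B_2(z)$ that are bounded by one and 1-Lipschitz. Then
$$\|\nu\|_*\le C\langle|P_h\nu|,J_z\rangle+C\sqrt h\,\langle|\nu|,J_z\rangle .$$
Taking $h$ to be a small negative power of $M$ gives $\mathbb E\|\eta_t-\tilde u_t\|_*\le CM^{1-b_0}$.

Put $h_0=M^{-1/2}$ and $[s]=h_0\lfloor s/h_0\rfloor$. Accounting separately for motion, deaths and births gives
$$\mathbb E\|\eta_s-\eta_{[s]}\|_*\le C\sqrt{h_0}\,M+C\,\mathbb E\int_{[s]}^s\langle\Pi_{s'},J_z(y)\rangle\,ds' .$$
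Set $\zeta_s=\|\eta_s-\tilde u_s\|_*+\|\eta_s-\eta_{[s]}\|_*+h_0Y(z)$. After decreasing $b_0$, we have $\int_0^1\mathbb E\zeta_s\,ds\le CM^{1-b_0}$. Since $\zeta_s\le CY(z)$, Lemma 4.1(c) gives
$$\int_0^1\mathbb E\zeta_s^2\,ds\le CM^{2-b_0}.\tag{6.2}$$

*Step 2: new corpses are consumed quickly.* We claim that, for every $z$, every $t\le1$ and every deterministic $g$ with $|g|+|\nabla_{s,x,y}g|\le J_z(y)$ for $|x-y|\le R$,
$$\mathbb E\Big|\int_0^t\langle\Pi^{\rm new}_s-\Pi[\tilde u_s],g_s\rangle\,ds\Big|\le CR^{-C}(1+M(z))^{1-b_1}.\tag{6.3}$$
By a partition of unity and (4.1), we may instead assume that $|g|+|\nabla g|\le1$ and that $g=0$ for $y\notin B_1(z)$. We may also assume $M\ge1$, since the left side is at most $CM$.

Put $\rho=M^{1-b_0/4}$. For a finite nonnegative measure $\nu$, define
$$\psi_s^\nu(y)=\frac{\int g_s(x,y)K(x-y)\,\nu(dx)}{\rho+K*\nu(y)} .$$
This function is supported in $B_1(z)$ and bounded by one. With $\bar\nu=\nu(B_2(z))$, the Lipschitz property of $K$ gives
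$$\operatorname{Lip}\psi_s^\nu\le\frac{C\bar\nu}{R\rho},\qquad |\psi_s^\nu-\psi_{s'}^{\nu'}|\le\frac{C}{R\rho}\big(\|\nu-\nu'\|_*+|s-s'|\bar\nu\big).$$
By (5.3),
$$|\langle\Pi[\nu],g_s\rangle-\langle\nu,\psi_s^\nu\rangle|\le CR^{-d}\rho .$$

Write $\psi_{[s]}=\psi_{[s]}^{\eta_{[s]}}$. We make three comparisons. First,
$$\big|\langle\Pi_s^{\rm new},g_s\rangle-\langle\mu_s^{\rm new},\psi_{[s]}K*\eta_s\rangle\big|\le CR^{-1}\mu_s^{\rm new}(B_1(z))\,(\rho+\zeta_s).$$
Second, on each time interval of length $h_0$, consumption equals production minus the change in resource. Thus
$$\int_0^t\langle\mu_s^{\rm new},\psi_{[s]}K*\eta_s\rangle\,ds-\int_0^t\langle\eta_s,\psi_{[s]}\rangle\,ds$$
is a compensated sum over deaths, of variance at most $CM$, plus $O(1/h_0)$ boundary terms. By Lemma 4.2, its mean absolute value is at most $CR^{-d}M^{1/2}\log(2+M)$. Third, the bounds on $\psi$ give
$$\big|\langle\eta_s,\psi_{[s]}\rangle-\langle\Pi[\tilde u_s],g_s\rangle\big|\le CR^{-1}\big(1+Y(z)/\rho\big)\zeta_s+CR^{-d}\rho .$$
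By Cauchy–Schwarz, (6.2) and Lemmas 4.1 and 4.2, the total expected error is at most $CR^{-C}M^{1-b_0/4}\log(2+M)$. This proves (6.3).

*Step 3: stability.* We have
$$\tilde u_t-u_t=-\theta e^{-t}P_t\mu_0+\theta\int_0^te^{-(t-s)}P_{t-s}\big(\mathsf N_s-\mathsf N[u_s]\big)\,ds .$$
Use the decomposition
$$\Pi_s-\Pi[u_s]=\Pi_s^{\rm old}+\big(\Pi_s^{\rm new}-\Pi[\tilde u_s]\big)+\big(\Pi[\tilde u_s]-\Pi[u_s]\big).\tag{6.4}$$
We estimate each contribution to $\mathbb E\langle|\tilde u_t-u_t|,J_z\rangle$.

The initial term and $\Pi^{\rm old}$ contribute at most $Cm(z)$, since resource is consumed only once.

For the middle term, split the time integral at $(t-h)_+$. Over the last part, the consumption of new resource is bounded by the amount present at its start plus the deaths during it. This part contributes at most $ChM+CR^{-d}\log(2+M)$. Over the first part, apply (6.3) to the test function $e^{-(t-s)}p_{t-s}(x'-x)$ for each $x'$, and integrate in $x'$. This contributes at most $Ch^{-C}R^{-C}M^{1-b_1}$.

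The last term is controlled by (5.1). Choosing $h$ to be a small negative power of $M$ and applying Gronwall's lemma, we obtain
$$\mathbb E\langle|\tilde u_t-u_t|,J_z\rangle\le Cm(z)+CR^{-C}M^{1-b_2}\qquad(t\le1).\tag{6.5}$$
Part (a) follows from (6.3), (6.4), (6.5) and (5.1).

*Step 4: restarting the equation.* By (5.2), $|S_hV-P_hV|\le ChP_hV$. Hence, for $h\le t\le1$,
$$\mathsf d_t(z)\le C\langle|S_hV_1-S_hu_1|,J_z\rangle\le C\langle|P_h(V_1-u_1)|,J_z\rangle+ChY(z).$$
For $t\le h$ we use $\mathsf d_t\le CY$. Write
$$V_1-u_1=\theta\mu_1+(\eta_1-\tilde u_1)+(\tilde u_1-u_1).$$
Lemma 4.2, (6.1) and (6.5) bound the three terms. Another choice of $h$ as a small negative power of $M$ proves (b). ∎

## 7 The outer bound

We show that the population cannot travel faster than (3.1) predicts. The proof constructs a supermartingale from the norms in Lemma 5.2. Its errors come from regions of low density. Two effects pay for them: the dissipation $\mathcal D$, and the fact that unconsumed resource neither moves nor reproduces.

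Fix $\sqrt\alpha\le|\lambda|\le3\sqrt\alpha$ and write $H=H(\lambda)$. Let $q=1+a$ with $0<a\le1/2$. Constants in this section do not depend on $a$, $\lambda$ or $R$. For a nonzero initial state, define
$$\mathcal E_p=\int\frac{\phi^qM^q}{(1+M)^p},\qquad \bar{\mathcal D}=\int_1^2\mathcal D\,dt,\qquad \mathcal W=\mathbb E\int\phi^qM^a\,\bar m,\qquad \bar m=\int_0^1J*\mu_s\,ds .$$
Here $\mathcal D$ is evaluated along $u_t=S_tV_0$. We call $\mathcal W$ the *waste*.

### 7.1 Dissipation and waste control the edge

**Lemma 7.1.** *For $0<p\le1/2$ and $\delta>0$, we have $\mathcal E_p\le\delta\bar{\mathcal D}+C_{p,\delta}\mathcal W$.*

The factor $(1+M)^{-p}$ concentrates $\mathcal E_p$ near the edge. We use a Hardy inequality at high density and a direct estimate at low density.

*Proof.* Let $\bar M=J*u_t\asymp M$. Then $\lambda\cdot\nabla\log\bar M=\lambda\cdot\nabla\log w-|\lambda|^2$. Expanding the identity $\int\lambda\cdot\nabla\big(w^q(1+\bar M)^{-p}\big)=0$ gives
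$$p|\lambda|^2\int\frac{w^q\bar M}{(1+\bar M)^{1+p}}\le C\int\frac{w^{q-1}|\nabla w|}{(1+\bar M)^p}\le C\sqrt{\mathcal D\,\mathcal E_p}.$$
Adding $\int w^q(1+\bar M)^{-1-p}$ to the integral on the left and integrating in $t$ yields $\mathcal E_p\le C_p\bar{\mathcal D}+C\mathcal E_{1+p}$. Applying this with $p/2$, we obtain
$$\mathcal E_{p/2}\le C_p\bar{\mathcal D}+C\mathcal E_p.\tag{7.1}$$

Let $F_p=\phi^qM^a(1+M)^{-p}$. For $0\le p\le1/2$ we have $|\nabla\log F_p|\le0.7A$, so $J*F_p\asymp F_p$. Thus $\mathcal E_p=\int MF_p\asymp\langle V_0,F_p\rangle$. Splitting according to whether $M\le\rho_0$ gives
$$\mathcal E_p\le C\rho_0^{-p/2}\mathcal E_{p/2}+C\langle V_0,F_0\mathbf 1_{M\le\rho_0}\rangle .$$
By (7.1), for $\rho_0$ large in terms of $p$ and $\delta$,
$$\mathcal E_p\le\delta\bar{\mathcal D}+C\langle V_0,F_0\mathbf 1_{M\le\rho_0}\rangle .$$

It remains to bound the last term by $\mathcal W\asymp\mathbb E\int_0^1\langle\mu_s,F_0\rangle\,ds$. A particle dies before time $1/2$, within distance one of its starting point, with some probability $p_0>0$. Suppose $M(x)\le\rho_0$. By Lemma 4.1, we can choose $\ell=\ell(\rho_0)$ so that $\mathbb P(Y(x)>\ell)\le p_0/2$. On $\{Y(x)\le\ell\}$, resource in $B_1(x)$ decays at rate at most $C\ell$ until time one.

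Initial resource at $x$ therefore keeps a fixed fraction of its mass with probability at least $1/2$. Likewise, a particle starting at $x$ leaves a corpse in $B_1(x)$ of mass at least $e^{-C\ell}$ throughout $[1/2,1]$ with probability at least $p_0/2$. Summing these contributions gives $\mathcal W\ge c(\rho_0)\langle V_0,F_0\mathbf 1_{M\le\rho_0}\rangle$. ∎

### 7.2 A supermartingale

Define
$$\Phi(V)=\int\phi^q\Big[(J*S_1V)^q+R^{1/2}(S_1V)^q\Big],\qquad \Psi_n=\int\phi^q(J*V_n)^a\,J*\mu_n .$$
The first term of $\Phi$ is smooth enough for us to identify the waste. The second controls oscillations on the scale $R$. The functional $\Psi$ accounts for resource carried over from earlier times.

**Proposition 7.2.** *There are $a>0$ and $R_0>0$, depending only on $d$, $\theta$ and $K_1$, such that for $R\le R_0$ the sequence*
$$e^{-qHn}\big(\Phi(V_n)+R^{1/4}\Psi_n\big),\qquad n\ge0,$$
*is a supermartingale.*

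*Proof.* By the Markov property, it suffices to consider one step from a nonzero state. If $\sqrt R\le ca$, then (5.5) and (5.7) give
$$\Phi(u_1)\le e^{qH}\Phi(V_0)-ca\bar{\mathcal D}.\tag{7.2}$$
We compare $\Phi(V_1)$ with $\Phi(u_1)$.

*The first term of $\Phi$.* Put $U=J*S_1V_1$ and $\bar U=J*u_2\asymp M$. For fixed $z$, let $g_s=e^{\alpha(2-s)}P_{2-s}J_z$. By (4.2) and (5.4),
$$U(z)-\bar U(z)=-\theta\int_0^1\langle\mu_s,(\tfrac12\Delta+\alpha)g_s\rangle\,ds+\mathcal M_1(g)+R\varrho(z),\tag{7.3}$$
where
$$\varrho(z)=\frac\theta R\int_0^1\Big[\langle\Pi_s-\Pi[u_s],Dg_s\rangle+\langle\Pi[S_sV_1]-\Pi[u_{1+s}],Dg_{1+s}\rangle\Big]ds .$$
For $|x-y|\le R$ we have $|Dg_s|\le CRJ_z(y)$ and $|\nabla_{s,x,y}Dg_s|\le CJ_z(y)$. Hence $|\varrho|\le CY$. Proposition 6.1 and (5.1) give $\mathbb E|\varrho|\le C\Lambda$.

The weighted arithmetic–geometric mean inequality gives
$$U^q\le\bar U^q+q\bar U^a(U-\bar U)+a\bar U^{a-1}(U-\bar U)^2 .\tag{7.4}$$
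Let $F=\phi^q\bar U^a$. Since $\bar U$ is a weight,
$$\frac{\Delta F}F\ge\Delta\log F=a\,\Delta\log\bar U\ge-Ca .$$
Thus $(\frac12\Delta+\alpha)F\ge\frac\alpha2F$ for small $a$. Integrate (7.3) against $F(z)\,dz$, move the derivatives onto $F$, and take expectations. This gives
$$\mathbb E\int F\,(U-\bar U)\le-c\,\mathcal W+CR\int\phi^qM^a\Lambda .$$

The first term in (7.3) is bounded in absolute value by $C\bar m\le CY$. Lemma 4.1(b) and (c) therefore give
$$\mathbb E(U-\bar U)^2\le CM\big(\mathbb E\bar m+R^2\Lambda\big)+\frac{CM^2}{1+M}.$$
Inserting the last two bounds in (7.4), we obtain
$$\mathbb E\int\phi^q(U^q-\bar U^q)\le-(c-Ca)\mathcal W+Ca\,\mathcal E_1+CR\int\phi^qM^a\Lambda.\tag{7.5}$$

*The second term of $\Phi$.* Both $S_1V_1$ and $u_2$ are at most $CY$ pointwise. The function $Y$ changes by at most a constant factor over unit distances, and $Y^a\le M^{a-1}Y$ because $Y\ge M$. Thus Lemma 4.1(c) and Proposition 6.1(b) give
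$$\mathbb E\int\phi^q\big|(S_1V_1)^q-u_2^q\big|\le C\int\phi^qM^{a-1}\,\mathbb E[Y\mathsf d]\le C\int\phi^qM^a\Lambda.\tag{7.6}$$
Here we used $M/(1+M)\le\Lambda_0$.

*The resource term.* We have $\mu_1\le\mu_0+\mu_1^{\rm new}$ and $\mathbb EY^a\le(CM)^a$. Lemmas 4.1 and 4.2 give $\mathbb E\,J*\mu_1^{\rm new}\le C\Lambda_0$. Using Lemma 4.1(c) again,
$$\mathbb E\Psi_1\le C^a\Psi_0+C\int\phi^qM^a\Lambda_0.\tag{7.7}$$
Since $H\ge\alpha$, we have $C^a\le e^{qH}-c$ for small $a$.

*Choice of parameters.* Put $p=b/(8C_*)$. For $M\ge1$,
$$\min\{1,R^{-C_*}M^{-b}\}\le R^{-1/8}M^{-p}.$$
It follows that $\int\phi^qM^a\Lambda_0\le CR^{-1/8}\mathcal E_p$. Also $\int\phi^qM^am=\Psi_0$ and $\mathcal E_1\le\mathcal E_p$. Combining (7.2) with (7.5)–(7.7) gives
$$\begin{aligned}&\mathbb E\big[\Phi(V_1)+R^{1/4}\Psi_1\big]-e^{qH}\big[\Phi(V_0)+R^{1/4}\Psi_0\big]\\&\qquad\le-ca\bar{\mathcal D}-(c-Ca)\mathcal W-\big(cR^{1/4}-CR^{1/2}\big)\Psi_0+C\big(a+R^{1/8}\big)\mathcal E_p .\end{aligned}$$
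Suppose $R^{1/8}\le a$. By Lemma 7.1, the last term is at most $2Ca\delta\bar{\mathcal D}+2CaC_{p,\delta}\mathcal W$. Choose first $\delta$, then $a$, and then $R_0$ small enough. The right side is then nonpositive. ∎

**Corollary 7.3.** *For $R\le R_0$, almost surely $\operatorname{supp}V_t\subseteq t\mathcal S+B_{o(t)}(0)$.*

*Proof.* A nonnegative supermartingale is almost surely bounded. For every unit cube $Q$,
$$\Phi(V_n)\ge c\Big(\int_Q\phi\,dV_n\Big)^q .$$
Together with (4.4) and (4.5), this gives $\langle V_t,\phi\rangle\le t^Ce^{Ht}$ for large $t$.

Each particle has mass one, and new resource appears only where particles have been. So $\lambda\cdot x\le H(\lambda)t+o(t)$ on $\operatorname{supp}V_t$. Apply this to a countable dense set of $\lambda$ in the annulus, and use (3.2) and (4.4). ∎

## 8 Inside the shape

We now identify the exponential moments of the population. If such a moment is much larger than the contribution of any one particle, then the errors in Proposition 6.1 are negligible and Lemma 5.2 applies. A continuity argument, starting from Theorem 3.2 at $\lambda=0$, shows that this is the case throughout $\mathcal U$.

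Decrease $R_0$ so that (5.5) gives
$$\frac d{dt}\int v^{q_-}\ge cI_{q_-},\qquad\frac d{dt}\int v^{3/2}\le0.\tag{8.1}$$
Fix $R\le R_0$ and work on the event of survival. Constants may now depend on $R$. For $|\lambda|\le3\sqrt\alpha$, set
$$Z_n(\lambda)=\langle V_n,\phi\rangle,\qquad \bar\phi_n=\max_{\operatorname{supp}V_n}\phi .$$
Let $f=\phi S_tV_n$ with $1\le t\le2$. By (5.2), (4.4) and Hölder's inequality, for large $n$,
$$\begin{gathered}\|f\|_1\asymp Z_n,\qquad\|f\|_\infty\le CZ_n,\qquad \|f\|_{3/2}\ge cn^{-d}Z_n,\\ cZ_n^{q_-}\le\int f^{q_-}\le Cn^{1/4}Z_n^{q_-}.\end{gathered}\tag{8.2}$$

### 8.1 Exponential moments

**Lemma 8.1.** *Almost surely on survival, the following holds for all large $n$, simultaneously for all $|\lambda|\le3\sqrt\alpha$ and $q\in\{q_-,1,3/2\}$. If $Z_n(\lambda)\ge e^{\sqrt n}\bar\phi_n$, then*
$$\big|\log\|\phi S_1V_{n+1}\|_q-\log\|\phi S_2V_n\|_q\big|\le n^{-2}.$$

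*Proof.* A superscript $n$ denotes the quantities of Proposition 6.1 for the process restarted at time $n$. By Markov's inequality and the Borel–Cantelli lemma, for large $n$ and all $z\in\mathbb Z^d$,
$$\mathsf d^n(z)\le n^2\langle z\rangle^{d+1}\Lambda^n(z)\le Cn^3\langle z\rangle^{d+1}M^n(z)^{1-b}.$$
The second inequality uses $m^n\le\min\{Cn,M^n\}$, which follows from (4.4). Next,
$$M^n(z)\le Z_n\sup_{x\in\operatorname{supp}V_n}J(z-x)/\phi(x),$$
and hence
$$\phi(z)M^n(z)^{1-b}\le CZ_n^{1-b}\bar\phi_n^{\,b}\,e^{-\operatorname{dist}(z,\operatorname{supp}V_n)}.$$
Summing over unit cubes and using Jensen's inequality, we get for $q\in\{q_-,1\}$
$$\|\phi(S_1V_{n+1}-S_2V_n)\|_q\le n^Ce^{-b\sqrt n}Z_n .$$
The case $q=1$ implies $Z_{n+1}\le CZ_n$, so the same difference has supremum norm at most $CZ_n$. Interpolation gives the bound $n^Ce^{-c\sqrt n}Z_n$ for $q=3/2$. The claim follows from (8.2) and the triangle inequality, applied to $\|\cdot\|_q^q$ when $q<1$. ∎

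**Proposition 8.2.** *Almost surely on survival, for every $\lambda\in\mathcal U$,*
$$\lim_{n\to\infty}\frac1n\log Z_n(\lambda)=\lim_{n\to\infty}\frac1n\log\langle\eta_n,\phi\rangle=H(\lambda).$$

*Proof.* Let $\underline H(\lambda)=\liminf_n n^{-1}\log Z_n(\lambda)$. By (4.4), this function is Lipschitz. By Corollary 7.3,
$$\bar\phi_n\le e^{n h_{\mathcal S}(\lambda)+o(n)} .$$

Suppose $\underline H(\lambda)>h_{\mathcal S}(\lambda)$. Then Lemma 8.1 applies for all large $n$. Together with (8.1), it shows that $e^{-H(\lambda)n}\|\phi S_1V_n\|_q$ is bounded away from zero for $q=q_-$ and bounded above for $q=3/2$. By (8.2), $n^{-1}\log Z_n(\lambda)\to H(\lambda)$.

In view of (3.3), we have shown that
$$\{\lambda\in\mathcal U:\underline H(\lambda)>h_{\mathcal S}(\lambda)\}=\{\lambda\in\mathcal U:\underline H(\lambda)=H(\lambda)\}.$$
This set is both open and closed in $\mathcal U$. It contains zero by Theorem 3.2. Since $\mathcal U$ is connected, it is all of $\mathcal U$.

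Finally, $\langle\mu_n,\phi\rangle\le Cn^{d+1}\bar\phi_n$ by (4.4), and this is negligible compared with $Z_n$. ∎

### 8.2 Proof of Theorem 3.1

*Parts 1 and 2.* Let $\xi=\nabla H(\lambda)$ with $\lambda\in\mathcal U$. Since
$$\eta_t(B_1(t\xi))\le Ce^{-t\lambda\cdot\xi}\langle V_t,\phi\rangle,$$
Proposition 8.2 and (4.5) give the upper bound in part 2.

For the lower bound we use the tilting argument of the Gärtner–Ellis theorem [7]. Fix $\delta>0$ and a unit vector $\mathsf e$. For small $s>0$, Proposition 8.2 at $\lambda+s\mathsf e$ gives
$$\big\langle\eta_n,\phi\,\mathbf 1_{(x-n\xi)\cdot\mathsf e\ge\delta n}\big\rangle\le\exp\big\{n\big(H(\lambda)-s\delta+O(s^2)+o(1)\big)\big\}.$$
Apply this in the coordinate directions and their negatives. Most of $\langle\eta_n,\phi\rangle$ then comes from within distance $C\delta n$ of $n\xi$. So this region contains at least $e^{n(G(\xi)-C\delta)}$ particles for large $n$.

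Let $N$ be a large integer and $n=\lceil(1-\delta)N\rceil$. These particles are within distance $C\delta N$ of $N\xi$. Given $\mathcal F_n$, their future paths and lifetimes are independent. With probability at least $e^{-C\delta N}$, each stays alive until time $N+1$ and lies in $B_1(t\xi)$ for all $t\in[N,N+1]$. For small $\delta$, the conditional mean number of successes is exponentially large. A Chernoff bound and the Borel–Cantelli lemma give
$$\liminf_{t\to\infty}t^{-1}\log\eta_t(B_1(t\xi))\ge G(\xi)-C\delta .$$
Letting $\delta\to0$ proves part 2. Part 1 follows from Corollary 7.3 and from part 2, applied to a countable dense subset of the interior of $\mathcal S$.

*Part 3.* Fix $\gamma\in\mathbb Q^d$. For a large integer $N$, set $\lambda=\gamma/\sqrt N$ and $n_0=\lfloor N^{1/4}\rfloor$. By Theorem 3.2 and (4.4), the condition of Lemma 8.1 holds for all $n_0\le n\le N$. Define
$$v_t=e^{-H(\lambda)t}\phi\,S_{1+t-n}V_n\qquad\text{for }n\le t<n+1 .$$
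Between integer times, Lemma 5.2 applies to $v$. At the integer times in $(n_0,N]$, the jumps of $\log\|v\|_1$ and $\log\|v\|_{q_-}$ have total size $o(1)$.

Let $\Delta_N=\log\|v_N\|_1-\log\|v_{n_0}\|_1$. By (8.2) and (8.1),
$$\frac{I_1}{\|v\|_1}\le\frac{\|v\|_\infty^{1-q_-}I_{q_-}}{\|v\|_1}\le CN^{1/4}\frac{I_{q_-}}{\int v^{q_-}}\le CN^{1/4}\frac d{dt}\log\int v^{q_-}.$$
By (8.2), the increase of $\log\int v^{q_-}$ over $[n_0,N]$ is at most $|\Delta_N|+C\log N$. Thus (5.6) gives
$$|\Delta_N|\le C|\lambda|N^{1/4}\big(|\Delta_N|+\log N\big)+o(1).$$
Since $|\lambda|N^{1/4}=O(N^{-1/4})$, we conclude that $\Delta_N\to0$.

By (5.4), $\langle S_1V_n,\phi\rangle=(e^\alpha+O(|\lambda|))Z_n(\lambda)$. By (4.4) and Theorem 3.2, $Z_{n_0}(\lambda)=(W+o(1))e^{\alpha n_0}$. Finally, $\nabla H(0)=0$ and $\nabla^2H(0)=\mathrm{Id}-\theta\Sigma$. Therefore
$$e^{-\alpha N}Z_N(\gamma/\sqrt N)\longrightarrow W\exp\big\{\tfrac12\gamma\cdot(\mathrm{Id}-\theta\Sigma)\gamma\big\}.\tag{8.3}$$

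It remains to pass to real times $t\in[N,N+1]$. Apply (4.2) with $g=\phi$ and Lemma 4.1 with $\omega=\phi$, starting at time $N$. The conditional second moments of $\Xi$ and of $\sup|\mathcal M(\phi)|$ are at most $C\bar\phi_NZ_N$. By the Borel–Cantelli lemma, both variables are eventually at most $N(\bar\phi_NZ_N)^{1/2}=o(Z_N)$. In particular $Y=O(Z_N)$, so the term containing $D\phi$ contributes $O(|\lambda|Z_N)$. Also $\langle\mu_t,\phi\rangle=o(Z_N)$ by (4.4). Gronwall's lemma now gives, uniformly in $t\in[N,N+1]$,
$$\langle\eta_t,\phi\rangle=(1+o(1))\,e^{\alpha(t-N)}Z_N(\lambda).$$
Divide by $\eta_t(\mathbb R^d)\sim We^{\alpha t}$ and use (8.3). The Laplace transforms of the empirical distributions, rescaled by $\sqrt{\lfloor t\rfloor}$, converge to the Gaussian one at every rational $\gamma$. By convexity they converge everywhere. This implies the claimed weak convergence. ∎
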